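\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\mathbb{N}^\mathbb{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Cl}{\mathcal{A}}
\newcommand{\Cpw}{\mathcal{C}^{\mathcal{A}\text{-}pw}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\leqW}{\leq_\mathrm{W}}

\title{Locking sequences and the computable Jayne-Rogers Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the computable Jayne-Rogers Theorem of Pauly and
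de Brecht. The closed pieces are defined by an explicit formula, and a locking sequence
argument of a few lines shows that they cover the space. Neither compactness nor any
simulation result for non-deterministic machines is used, and the domain may be an
arbitrary represented space.
\end{abstract}

\section{Introduction}
Locking sequences were introduced to inductive inference by Blum and Blum \cite{blum}.
If a learner succeeds on every enumeration of a set, then some finite list of elements
commits it to its answer, whichever elements of the set come next. Otherwise one could
unsettle the learner again and again, and so build an enumeration on which it fails.
The topological side of such arguments has been developed by de Brecht and Yamamoto
\cite{concept} and by Baltag, Gierasimczuk and Smets \cite{baltag}.

Our application is to a result from descriptive set theory. Call a function between
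metric spaces $\Delta^0_2$-measurable if open sets have preimages that are both
$F_\sigma$ and $G_\delta$, and $\Cl$-piecewise continuous if countably many closed
sets, on each of which it is continuous, cover its domain. Jayne and Rogers
\cite{jaynerogers} proved that the two notions agree on absolute
Souslin-$\mathfrak{F}$ domains. Further proofs are due to Solecki \cite{solecki} and to
Ka\v{c}ena, Motto Ros and Semmes \cite{ros,kacena}. Pauly and de Brecht established a
computable counterpart. It concerns the represented spaces of such functions, which we
recall in Section \ref{sec:rep}.

\begin{theorem}[Pauly \& de Brecht {\cite[Theorem 10]{pdb}}]
\label{theo:pdb}
If $\X$ and $\Y$ are computable metric spaces, then $\Delta^0_2(\X,\Y)$ and
$\Cpw(\X,\Y)$ contain the same functions, and the identity between them is computable
in both directions.
\end{theorem}

The difficulty lies in finding the closed cover. The proof in \cite{pdb} embeds $\Y$
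into the Hilbert cube, takes a total representation of the cube by Cantor space, and
evaluates the function non-deterministically with advice from $\N\times\{0,1\}^\N$.
Three results of Brattka, de Brecht and Pauly
\cite[Theorem 7.2, Corollary 4.9, Theorem 5.1]{bdp} then remove the compact part of the
advice. This gives closed sets of names, which a second compactness argument, based on
a proper representation of $\X$, turns into closed subsets of $\X$. Kihara
\cite{kihara} and Gregoriades, Kihara and Ng \cite{gkn} obtained decomposition theorems
at higher levels of the Borel hierarchy from the Shore-Slaman Join Theorem; for the
level considered here, \cite{kihara} refers back to \cite{pdb}. We are not aware of
another proof of Theorem \ref{theo:pdb}.

We keep the starting point of \cite{pdb}, namely the $G_\delta$-descriptions of
preimages of open sets that miss the value $f(x)$. However, we do not guess this value.
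We present the preimage operator with a finite list of balls, followed by one ball
repeated forever. For a suitable finite list, one of the open sets returned tells us
exactly whether the last ball contains $f(x)$ (Lemma \ref{lemma:locking}). The closed
pieces consist of the points at which these answers are consistent (Theorem
\ref{theo:main}). This replaces all of the steps listed above, and requires only the
definitions and the triangle inequality. Section \ref{sec:weihrauch}, which is not
needed for the main result, recovers the statements of \cite{pdb} on closed choice.

\section{The representations}
\label{sec:rep}
We work with represented spaces as in Weihrauch \cite{weihrauch} and Pauly
\cite{pauly}. A name of a function in $\mathcal{C}(\X,\Y)$ is a program, together with
an oracle, that turns names of arguments into names of values. A name of an open set
$U\in\Op(\X)$ is a program with an oracle that halts on a name of $x$ iff $x\in U$.
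Closed sets $A\in\Cl(\X)$ are named by their complements. Finite intersections and
countable unions of open sets are computable operations.

A computable metric space $\Y$ has a metric $d$ and a dense sequence $(a_m)_{m\in\N}$
such that $d(a_m,a_{m'})$ is computable from $m,m'$. We let $q\in\Baire$ name $y$ iff
$d(y,a_{q(k)})<2^{-k}$ for all $k$; this is computably equivalent to the other usual
forms of the Cauchy representation. Let
\[B_i=\{y\in Y\mid d(y,c_i)<r_i\}\qquad(i\in\N)\]
effectively list all balls with centre $c_i$ in the dense sequence and rational radius
$r_i>0$. We write $\N^*$ for the set of finite words over $\N$, and $wi^\omega$ for the
word $w$ followed by infinitely many copies of $i$.

The next two definitions are those of \cite{pdb}. We read them unchanged when $\X$ is
an arbitrary represented space.

\begin{definition}
A name of $D\in\Delta^0_2(\X)$ consists of a sequence $(F_n)_{n\in\N}$ in $\Cl(\X)$ and
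a sequence $(G_n)_{n\in\N}$ in $\Op(\X)$ with $D=\bigcup_nF_n=\bigcap_nG_n$. A name of
$f\in\Delta^0_2(\X,\Y)$ is a name of $f^{-1}\in\mathcal{C}(\Op(\Y),\Delta^0_2(\X))$.
\end{definition}

\begin{definition}
A name of $f\in\Cpw(\X,\Y)$ consists of a sequence $(A_m)_{m\in\N}$ in $\Cl(\X)$
covering $X$, together with a sequence of names of the restrictions
$f_{|A_m}\in\mathcal{C}(\mathbf{A}_m,\Y)$.
\end{definition}

For the easy direction of the theorem we need a standard fact, whose proof we include
for completeness.

\begin{fact}
\label{fact:fsigma}
Let $\Y$ be a computable metric space. From $U\in\Op(\Y)$ one can compute a sequence in
$\Cl(\Y)$ with union $U$.
\begin{proof}
List the closed sets $\{y\mid\forall k<|v|\ \ d(y,a_{v(k)})\leq2^{-k-1}\}$ for those
$v\in\N^*$ on which the test for $U$ halts without reading beyond $v$, padding the list
with $\emptyset$. Each point of such a set has a name extending $v$, and so lies in
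$U$. Conversely, each $y\in U$ has a name $q$ with $d(y,a_{q(k)})\leq2^{-k-1}$ for all
$k$, and the test halts after reading a finite prefix of $q$.
\end{proof}
\end{fact}

\section{The main result}
\label{sec:main}
Let $\X$ be a represented space and $\Y$ a computable metric space, and fix a name of
$f\in\Delta^0_2(\X,\Y)$. From any $p\in\Baire$ we can compute the open set
$\bigcup_kB_{p(k)}$. Applying the name of $f$ to it, and keeping only the
$G_\delta$-description of the preimage, we obtain sets $G_n(p)\in\Op(\X)$ such that
\begin{equation}
\label{eq:gdelta}
\exists k\ \ f(x)\in B_{p(k)}\quad\Longleftrightarrow\quad\forall n\ \ x\in G_n(p).
\end{equation}
Given a name of $x$, the statement $x\in G_n(p)$ is confirmed by a halting computation,
which reads only finitely much of $p$. Hence:
\begin{equation}
\label{eq:use}
\text{if }x\in G_n(p)\text{, then }x\in G_n(p')\text{ for all }p'
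\text{ sharing a sufficiently long prefix with }p.
\end{equation}
For $w\in\N^*$ and $n,i\in\N$ we define the open set
\[V^{w,n}_i:=G_n(wi^\omega).\]

\begin{lemma}
\label{lemma:locking}
Let $x\in X$.
\begin{enumerate}
\item For all $w,n,i$: if $f(x)\in B_i$, then $x\in V^{w,n}_i$.
\item There are $w,n$ such that for all $i$: if $x\in V^{w,n}_i$, then $f(x)\in B_i$.
\end{enumerate}
\begin{proof}
Part 1 is immediate from \eqref{eq:gdelta}, as $i$ occurs in $wi^\omega$.

Suppose that part 2 fails, and let $w_0$ be the empty word. Given $w_n$, the failure
for the pair $(w_n,n)$ provides some $i$ with $f(x)\notin B_i$ and
$x\in G_n(w_ni^\omega)$. By \eqref{eq:use} we can append one or more copies of $i$ to
$w_n$ to get a word $w_{n+1}$ such that $x\in G_n(p)$ for all $p$ extending $w_{n+1}$.
The limit $p$ of the words $w_n$ satisfies $x\in G_n(p)$ for every $n$, but lists only
balls that miss $f(x)$. This contradicts \eqref{eq:gdelta}.
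\end{proof}
\end{lemma}

The word $w$ in part 2 plays the r\^ole of the locking sequence. We never have to find
it, since every pair $(w,n)$ will contribute a piece.

\begin{theorem}
\label{theo:main}
Let $\X$ be a represented space and $\Y$ a computable metric space. Then both
$\id:\Delta^0_2(\X,\Y)\to\Cpw(\X,\Y)$ and $\id:\Cpw(\X,\Y)\to\Delta^0_2(\X,\Y)$ are
well-defined and computable.
\begin{proof}
Let a name of $f\in\Delta^0_2(\X,\Y)$ be given. Write $i\perp j$ for
$d(c_i,c_j)>r_i+r_j$. This relation is computably enumerable and implies
$B_i\cap B_j=\emptyset$. From $w$, $n$ and the name of $f$ we can therefore compute the
closed set
\[A_{w,n}:=X\setminus\bigcup_{i\perp j}\left(V^{w,n}_i\cap V^{w,n}_j\right).\]

\emph{These sets cover $X$.} Given $x$, take $w,n$ from Lemma \ref{lemma:locking} (2).
If $x\in V^{w,n}_i\cap V^{w,n}_j$, then $f(x)\in B_i\cap B_j$, which rules out
$i\perp j$. So $x\in A_{w,n}$.

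\emph{We can compute $f$ on each of them.} Given $w$, $n$, a point $x\in A_{w,n}$ and
$k\in\N$, search for some $i$ with $r_i<2^{-k}$ and $x\in V^{w,n}_i$, and output $c_i$.
The search succeeds by Lemma \ref{lemma:locking} (1). We claim that
$d(f(x),c_i)\leq r_i$. If not, choose a ball $B_j\ni f(x)$ with
$2r_j<d(f(x),c_i)-r_i$. Then $i\perp j$ by the triangle inequality, and
$x\in V^{w,n}_j$ by Lemma \ref{lemma:locking} (1), contradicting $x\in A_{w,n}$. Thus
the outputs for $k=0,1,\ldots$ form a name of $f(x)$. The procedure is uniform in $w$,
$n$ and the name of $f$, so we have computed a name of $f\in\Cpw(\X,\Y)$.

\medskip
The converse is routine, and close to the argument in \cite{pdb}. Let $f$ be given by a
closed cover $(A_m)_{m\in\N}$ and its restrictions. From $m$ and $F\in\Cl(\Y)$ we can
compute $A_m\cap f^{-1}(F)\in\Cl(\X)$: run the tests for $x\notin A_m$ and for
$f_{|A_m}(x)\notin F$ in parallel, and halt if either does. (The second test is correct
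for $x\in A_m$, and for all other $x$ the first one halts.) Given $U\in\Op(\Y)$, use
Fact \ref{fact:fsigma} to write $U=\bigcup_kF_k$ with $F_k\in\Cl(\Y)$. Then
\[f^{-1}(U)=\bigcup_{m,k}\bigl(A_m\cap f^{-1}(F_k)\bigr)
=\bigcap_m\Bigl(X\setminus\bigl(A_m\cap f^{-1}(Y\setminus U)\bigr)\Bigr)\]
provides a name of $f^{-1}(U)\in\Delta^0_2(\X)$, computably in $U$ and the name of $f$.
\end{proof}
\end{theorem}

Theorem \ref{theo:pdb} is the special case in which $\X$ is a computable metric space,
and its proof is now complete.

\section{Weihrauch reducibility and closed choice}
\label{sec:weihrauch}
In \cite{pdb} the main theorem is derived from two results on closed choice
$C_\N$, the problem of selecting an element of a non-empty set $A\in\Cl(\N)$. We now
obtain these as well. Unfolding the definition of Weihrauch reducibility, a function
$g$ satisfies $g\leqW C_\N$ iff there is a machine of the following kind. It receives a
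name of an argument and a guess $n\in\N$, and may reject the guess after finitely many
steps. For each name some guess is never rejected, and any such guess makes the machine
write a name of the value of $g$.

\begin{corollary}[{\cite[Theorem 7]{pdb}}]
\label{cor:eval}
For a represented space $\X$ and a computable metric space $\Y$, the evaluation map
$\Delta^0_2(\X,\Y)\times\X\to\Y$ is Weihrauch reducible to $C_\N$.
\begin{proof}
Guess $(w,n)$, reject if $x\notin A_{w,n}$, and meanwhile run the algorithm for $f$ on
$A_{w,n}$.
\end{proof}
\end{corollary}

For the second result, a locking sequence argument on names of $x$ takes the place of
proper representations. It follows the pattern of \cite[Theorem 1]{baltag}.

\begin{proposition}[{\cite[Theorem 9]{pdb}}]
\label{prop:choice}
Let $\X$ be a computable metric space, let $\Y,\Z$ be represented spaces, and let
$g:\X\times\Z\to\Y$ satisfy $g\leqW C_\N$. Then $z\mapsto g(\cdot,z)$ is a computable
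map from $\Z$ to $\Cpw(\X,\Y)$.
\begin{proof}
Fix a machine for $g$ and a name of $z$. With $(a_m)_{m\in\N}$ the dense sequence of
$\X$, let $N_v=\{x\mid\forall k<|v|\ \ d(x,a_{v(k)})<2^{-k}\}$ for $v\in\N^*$. Say that
$u\in\N^*$ \emph{refutes} $n$ if the machine, given $u$ as the beginning of a name of
$x$, rejects $n$ without reading beyond $u$. Let $R_{v,n}$ be the union of the sets
$N_u$, where $u$ properly extends $v$ and refutes $n$. Both $N_v$ and $R_{v,n}$ are
open sets computable from the data.

Given a name of $x\in N_v\setminus R_{v,n}$, overwrite its first $|v|$ entries with
$v$. The result is still a name of $x$, and no prefix of it refutes $n$, as
$x\notin R_{v,n}$. On this name and the guess $n$, the machine computes $g(x,z)$.

The sets $N_v\setminus R_{v,n}$ cover $X$. Suppose that $x$ lies in none of them, and
let $v_0$ be the empty word. If $x\in N_{v_n}$, then $x\in R_{v_n,n}$, so some proper
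extension $v_{n+1}$ of $v_n$ refutes $n$ and has $x\in N_{v_{n+1}}$. The limit of the
$v_n$ is a name of $x$ on which every guess is rejected, which is impossible.

Finally, Fact \ref{fact:fsigma} writes $N_v$ as a union of closed sets $F_{v,k}$. The
sets $F_{v,k}\setminus R_{v,n}$ form the required closed cover.
\end{proof}
\end{proposition}

\begin{corollary}[{\cite[Corollary 12]{pdb}}]
For a function $f:\X\to\Y$ between computable metric spaces, the following are
equivalent: $f$ has a computable name in $\Delta^0_2(\X,\Y)$; $f$ has a computable name
in $\Cpw(\X,\Y)$; and $f\leqW C_\N$.
\begin{proof}
Combine Theorem \ref{theo:main}, Corollary \ref{cor:eval}, and Proposition
\ref{prop:choice} with $\Z$ a singleton.
\end{proof}
\end{corollary}

\section{Generalizing the main result}
Our construction of the pieces uses only the $G_\delta$-half of the preimage operator,
and consults it only on eventually constant lists of balls.

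Lemma \ref{lemma:locking} makes no use of the metric. It holds for any countably based
$T_0$-space $\Y$ with basis $(B_i)_{i\in\N}$, where a point $y$ is named by the
enumerations of $\{i\mid y\in B_i\}$. For each $x$, one of the countably many programs
enumerating $\{i\mid x\in V^{w,n}_i\}$ then produces a name of $f(x)$. So every
$f\in\Delta^0_2(\X,\Y)$ is a countable union of partial functions computable from its
name. The metric enters only in making the pieces closed. Some assumption on $\Y$ is
needed for that, as the example with codomain $\omega+1$ in \cite[Section 7]{pdb}
shows.

Finally, \eqref{eq:use} depends on the continuity of $f^{-1}$, which is part of the
definition of $\Delta^0_2(\X,\Y)$. Like the proof in \cite{pdb}, ours therefore does
not yield the classical Jayne-Rogers Theorem, where no such uniformity is assumed.

\end{document}
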